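# Linear Recursion Relations in Topological Gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The puncture and dilaton equations of pure topological gravity are linear in the connected correlation functions, whereas the Virasoro and KdV recursions contain products of them. We determine how far linear relations can go. If the correlation functions are given one auxiliary integer label, a single linear recursion made of contact terms computes all of them in every genus. Without the label, every linear relation of bounded size, with coefficients polynomial in the genus, follows from the puncture equation, the dilaton equation and ghost number conservation.

## 1. Introduction

Pure topological gravity in two dimensions can be described as a field theory of ghosts, as a matrix model, or as intersection theory on the moduli space of stable curves. The three descriptions are now known to agree [3,4,5], and we take the connected correlation functions to be

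$$\langle\tau_{d_1}\cdots\tau_{d_n}\rangle_g=\int_{\overline{\mathcal M}_{g,n}}\psi_1^{d_1}\cdots\psi_n^{d_n}.$$

By ghost number conservation they vanish unless $\sum d_i=3g-3+n$. Using the semirigid formalism of Distler and Nelson [2], Wong [1] derived the puncture and dilaton equations,

$$\Big\langle\tau_0\prod_i\tau_{d_i}\Big\rangle_g=\sum_j\Big\langle\tau_{d_j-1}\prod_{i\ne j}\tau_{d_i}\Big\rangle_g,\qquad \Big\langle\tau_1\prod_i\tau_{d_i}\Big\rangle_g=(2g-2+n)\Big\langle\prod_i\tau_{d_i}\Big\rangle_g. \tag{1.1}$$

The operators of [1] are $\mathcal O_d=d!\,\tau_d$. The boundary contributions to (1.1) are contact terms, so each term contains only one correlation function.

The remaining operators are governed by the Virasoro constraints [6] or the KdV hierarchy [4,5]. Further recursions are given in [7,8,9], and a proof of the Virasoro constraints for all smooth projective targets has been announced [10]. These recursions involve factorization terms, in which the surface splits and two correlation functions are multiplied. Alexandrov's cut-and-join formula [11] is linear, but it acts on the disconnected partition function. This leaves two questions. Can contact terms alone solve the connected theory? Are there more equations like (1.1)? We answer both.

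**The contact recursion.** For integers $\nu\ge0$, define numbers $\langle\cdots\rangle_g^\nu$ by

$$\Big\langle\prod_i\tau_{d_i}\Big\rangle_g^{\nu}=\frac1{\nu+1}\sum_{i<j}\binom{d_i+d_j}{d_i}\Big\langle\tau_{d_i+d_j-1}\prod_{l\ne i,j}\tau_{d_l}\Big\rangle_g^{\nu+1}+\frac1{12(\nu+2)}\sum_i\Big\langle\tau_{d_i-3}\prod_{l\ne i}\tau_{d_l}\Big\rangle_{g-1}^{\nu+2}. \tag{1.2}$$

Terms with a negative index or genus are zero. We impose (1.2) for all stable $(g,n)$ except $(0,3)$, $(1,1)$ and $(1,2)$, where the nonzero values are

$$\begin{aligned}\langle\tau_0^3\rangle_0^\nu&=\frac2{(\nu+1)(\nu+2)},&\langle\tau_1\rangle_1^\nu&=\frac1{12(\nu+2)},\\ \langle\tau_1^2\rangle_1^\nu&=\frac1{12(\nu+1)(\nu+2)},&\langle\tau_0\tau_2\rangle_1^\nu&=\frac{2\nu+3}{12(\nu+1)(\nu+2)(\nu+3)}.\end{aligned} \tag{1.3}$$

Our first result is that *at $\nu=0$ these numbers are the correlation functions of topological gravity, for every $g$ and $n$.*

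In the normalization of [1], the contact term in (1.2) is $\mathcal O_a\mathcal O_b\to(a+b)\mathcal O_{a+b-1}$. The case $a=0$ is the puncture contact term.

**The classification.** The general linear relation among the correlation functions themselves has the form

$$\sum_{h,S,e}c_h(d_S;e;g)\,\Big\langle\tau_{e_1}\cdots\tau_{e_b}\prod_{i\notin S}\tau_{d_i}\Big\rangle_{g-h}=0. \tag{1.4}$$

The operators labelled by $S\subset\{1,\dots,n\}$ are replaced by $\tau_{e_1}\cdots\tau_{e_b}$, and $h$ handles are pinched. The coefficients are polynomials in $g$ and arbitrary functions of the indices, symmetric in $d_S$. We require only that:

- $|S|$, $b$, $h$ and the degree in $g$ are bounded;
- the sum over $e$ is finite for each $d_S$;
- the identity holds for all $d_i$, for all but finitely many $(g,n)$.

Polynomial dependence on $n$ is included, since $n=\sum_i1$.

Our second and main result is that *every relation (1.4) is a consequence of (1.1) and ghost number conservation.* The precise statement is (2.3). In particular, no $\tau_k$ with $k\ge2$ can be removed by contact terms and pinched handles of this kind.

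To our knowledge both results are new. The closest precursor of (1.2) is the tree formula of Buryak, Dubrovin, Guéré and Rossi [12]. The known additional linear relations, such as those of Liu and Xu [7] and of Eynard and Lewański [13], hold in ranges that depend on the genus and are not of the form (1.4).

Section 2 reviews the KdV description and states the classification in terms of differential operators. Section 3 derives (1.2). Sections 4 and 5 supply the facts about the string equation and its poles that are used in section 6 to prove the classification.

## 2. Topological gravity and the KdV hierarchy

### 2.1. The free energy

Let

$$F=\sum_{g,n}\frac{\epsilon^g}{n!}\sum_{d_1,\dots,d_n}\langle\tau_{d_1}\cdots\tau_{d_n}\rangle_g\,t_{d_1}\cdots t_{d_n},$$

and write $\partial_k=\partial/\partial t_k$, $\theta=\epsilon\,\partial/\partial\epsilon$ and $\tilde t_k=t_k-\delta_{k1}$. The puncture, dilaton and ghost number operators are

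$$\mathsf P=\sum_{k\ge0}\tilde t_{k+1}\partial_k,\qquad \mathsf D=\sum_{k\ge0}\tilde t_k\partial_k+2\theta-2,\qquad \mathsf G=\sum_{k\ge0}(k-1)t_k\partial_k-3\theta+3. \tag{2.1}$$

They satisfy

$$\mathsf PF=-\tfrac12t_0^2,\qquad \mathsf DF=-\tfrac{\epsilon}{24},\qquad \mathsf GF=0. \tag{2.2}$$

Let $\mathcal W$ consist of the possibly infinite complex linear combinations of

$$t_{d_1}\cdots t_{d_a}\,\epsilon^h\,\partial_{e_1}\cdots\partial_{e_b}\,\theta^r$$

in which $a,b,h,r$ are bounded and each monomial in $t$ occurs in finitely many terms. This is an algebra. A relation (1.4) is an operator $\mathcal E\in\mathcal W$ for which $\mathcal EF$ has bounded degree in $t$ and $\epsilon$.

We will show that for every such $\mathcal E$ there are $s\ge0$ and $\mathcal E_1,\mathcal E_2,\mathcal E_3\in\mathcal W$ with

$$\Delta^s\mathcal E=\mathcal E_1\mathsf P+\mathcal E_2\mathsf D+\mathcal E_3\mathsf G,\qquad \Delta=3(1-t_1)^2-t_0t_2. \tag{2.3}$$

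Since $\Delta$ is an invertible power series, the relation then follows from (2.2).

### 2.2. The KdV flows

Put $u=\partial_0^2F$, and let a prime denote $\partial_0$. Define differential polynomials by $R_0=1$ and

$$(2k+1)R_{k+1}'=u'R_k+2uR_k'+\tfrac\epsilon4R_k''', \tag{2.4}$$

with no constant term for $k\ge1$. Thus $R_1=u$ and $R_2=\frac12u^2+\frac\epsilon{12}u''$. The Witten–Kontsevich theorem [4,5] states that

$$\partial_k\partial_0F=R_{k+1}. \tag{2.5}$$

Let $\epsilon=\hbar^2$ and $V_j=\hbar^ju^{(j)}$. By (2.4), for $k\ge1$ each $R_k$ is a polynomial in $V_0,\dots,V_{2k-2}$ with rational coefficients. The last variable occurs only in a term $c_kV_{2k-2}$, with $c_k\ne0$.

On polynomials in the $V_j$, the operator $\hbar\partial_k$ acts as the derivation $\nabla_k$ given by

$$\nabla_0V_j=V_{j+1},\qquad \nabla_kV_j=\nabla_0^{j+1}R_{k+1}.$$

For a multiset $J$ of indices we write $\partial^J$, $\nabla^J$ and so on for the corresponding products.

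Finally, let $\rho(w)=\sum_k(2k-1)!!\,R_kw^k$. Equation (2.4) has the first integral

$$(1-2uw)\rho^2-\tfrac{\epsilon w}4\big(2\rho\rho''-\rho'^2\big)=1. \tag{2.6}$$

Order by order in $w$, this determines $\rho$ uniquely among series $1+O(w)$.

## 3. The contact recursion

Let $\mathsf S=\sum t_{k+1}\partial_k$ and $\mathsf N=\sum t_k\partial_k$. Since $\mathsf S$ commutes with $\partial_0$, equations (2.2) give

$$u=t_0+t_0t_1+\mathsf S^2F,\qquad u'=1+\mathsf Su,\qquad u'''=\mathsf S^3u,\qquad \partial_1u=(\mathsf N+2\theta)u.$$

The KdV equation $\partial_1u=uu'+\frac\epsilon{12}u'''$ therefore becomes

$$(\mathsf N+2\theta-1)u=u\,\mathsf Su+\tfrac\epsilon{12}\mathsf S^3u,$$

a quadratic recursion used in [7].

Let $u_m$ be the part of $u$ on which $\mathsf N+2\theta-1=m$. It is a polynomial, and $u_0=t_0$. The series $u(s)=\sum_m s^mu_m$ solves

$$\partial_su=u\,\mathsf Su+\tfrac{\epsilon s}{12}\mathsf S^3u,\qquad u(0)=t_0. \tag{3.1}$$

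So the couplings are the initial data of an evolution equation. Any evolution acts linearly on functions of its initial data, which is the classical linearization of Carleman [14].

To apply this, introduce the derivations

$$O_1=\frac12\sum_{a+b\ge1}\binom{a+b}{a}t_at_b\,\partial_{a+b-1},\qquad O_2=\frac\epsilon{12}\sum_{k\ge0}t_{k+3}\partial_k.$$

They send $t_k$ to $\mathsf S^k(t_0t_1)$ and $\frac\epsilon{12}\mathsf S^kt_3$ respectively, so both commute with $\mathsf S$.

Let $\Psi(s)=\sum s^m\Psi_m$ be the $\mathbb Q[\epsilon]$-algebra homomorphism $t_k\mapsto\mathsf S^ku(s)$. Then

$$\partial_s\Psi(s)=\Psi(s)\circ(O_1+sO_2),$$

because both sides obey the same Leibniz rule and agree on each $t_k$ by (3.1). Hence $\Psi_0=1$ and $m\Psi_m=\Psi_{m-1}O_1+\Psi_{m-2}O_2$. Iterating shows that $u=\sum_m\Psi_mt_0$ is the case $\nu=0$ of

$$u^\nu=\sum_{r\ge0}\ \sum_{\chi_i\in\{1,2\}}\frac{O_{\chi_1}\cdots O_{\chi_r}\,t_0}{(\nu+\chi_1)(\nu+\chi_1+\chi_2)\cdots(\nu+\chi_1+\dots+\chi_r)}. \tag{3.2}$$

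Removing the leftmost operator from each word gives

$$u^\nu=t_0+\frac{O_1u^{\nu+1}}{\nu+1}+\frac{O_2u^{\nu+2}}{\nu+2}. \tag{3.3}$$

It remains to pass from $u$ to $F$. Apart from the empty word and $O_1$, every word in (3.2) ends in $O_2$, $O_1O_1$ or $O_2O_1$. Direct calculation gives

$$O_2t_0=\mathsf S^2\Big(\frac{\epsilon t_1}{12}\Big),\qquad O_1O_1t_0=\mathsf S^2\Big(\frac{t_0^3}3\Big),\qquad O_2O_1t_0=\mathsf S^2\Big(\frac{\epsilon(t_0t_2-t_1^2/2)}{12}\Big).$$

The operator $\mathsf S$ is injective on polynomials in $t$ without constant term. There is thus a unique $F^\nu$, vanishing at $t=0$, with

$$u^\nu=t_0+\frac{t_0t_1}{\nu+1}+\mathsf S^2F^\nu,$$

and $F^0=F$. Substituting in (3.3) and cancelling $\mathsf S^2$, we obtain

$$F^\nu=\frac{O_1F^{\nu+1}}{\nu+1}+\frac{O_2F^{\nu+2}}{\nu+2}+\frac{t_0^3}{3(\nu+1)(\nu+2)}+\frac{\epsilon t_1}{12(\nu+2)}+\frac{\epsilon(t_0t_2-t_1^2/2)}{12(\nu+2)(\nu+3)}.$$

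The Taylor coefficients of this equation are (1.2) and (1.3), which proves the first result. Each step of (1.2) lowers $2g+n$, so the recursion terminates.

For example, it gives the known value

$$\langle\tau_2\tau_3\rangle_2=10\,\langle\tau_4\rangle_2^{1}+\tfrac1{24}\langle\tau_0\tau_2\rangle_1^{2}=\frac{10}{2160}+\frac1{24}\cdot\frac7{720}=\frac{29}{5760}.$$

## 4. The string equation

Fix $N\ge2$ and set $t_k=0$ for $k>N$. Applying $\partial_0$ to the puncture equation and using (2.5) gives the string equation

$$\Sigma\equiv\sum_{k=0}^N\tilde t_kR_k=0, \tag{4.1}$$

an ordinary differential equation of order $2N-2$. We need to know that $u$ satisfies no equation of lower order:

*The series $u,u',\dots,u^{(2N-3)}$ are algebraically independent over $K=\mathbb C(t_0,\dots,t_N,\hbar)$.*

For $N=2$ this is a known property of the first Painlevé equation; see [15]. We give a direct proof for all $N$.

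### 4.1. The solution is not algebraic

Suppose that $Q(t,\hbar,u)=0$ for a nonzero polynomial $Q$. For each $k\ne2$ in turn, divide $Q$ by the largest possible power of $t_k$ and set $t_k=0$. This leaves a nonzero polynomial equation for the restricted series

$$u=\sum_{g\ge1}a_g\,t_2^{3g-1}\hbar^{2g}.$$

For generic $t_2$, that series would be algebraic in $\hbar$ and hence convergent.

On the other hand, with only $t_0$ and $t_2$ nonzero, (4.1) reads $u=t_0+t_2(\frac12u^2+\frac\epsilon{12}u'')$. All Taylor coefficients of its solution are nonnegative. The genus $g$ part therefore dominates, coefficient by coefficient, $(t_2/12)^g\partial_0^{2g}$ applied to the genus zero part $(1-\sqrt{1-2t_0t_2})/t_2$. It follows that $a_g\ge(4g-3)!!/12^g$, and the series diverges. This is a contradiction.

### 4.2. The linearized equation is irreducible

Let $T=\mathbb C[[t_0,\dots,t_N]]$, with maximal ideal $\mathfrak m$ and fraction field $M$. Put

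$$E=K(u,\dots,u^{(2N-3)})\subset M((\hbar)).$$

By (4.1) this field is closed under $\partial_0$. Let $r$ be its transcendence degree over $K$. We have just shown that $r\ge1$.

The Kähler differentials $\Omega_{E/K}$ form an $r$-dimensional vector space over $E$. The operator $p=\hbar\partial_0$ acts on this space, commutes with $d$, and generates the space from $du$. The annihilator of $du$ in $E[p]$ is therefore generated by an operator $\Lambda_1$ of order $r$.

Applying $d$ to (4.1) shows that

$$\Lambda=\sum_j\frac{\partial\Sigma}{\partial V_j}\,p^j$$

annihilates $du$. Hence $\Lambda=\Lambda_2\Lambda_1$ for some $\Lambda_2\in E[p]$.

The coefficients of $\Lambda$ lie in $T[[\hbar]]$. Its reduction $\bar\Lambda$ modulo $\hbar$ has leading term $c_Nt_Np^{2N-2}$, and $\bar\Lambda\equiv-1$ modulo $\mathfrak m$.

Rescale each $\Lambda_i$ by a power of $\hbar$ so that it has coefficients in $M[[\hbar]]$ and nonzero reduction. The ring of such operators reduces modulo $\hbar$ to the commutative domain $M[p]$. The rescaled product is thus still $\Lambda$, and $\bar\Lambda=\bar\Lambda_2\bar\Lambda_1$. Since $\bar\Lambda$ has the full degree $2N-2$, the factor $\bar\Lambda_1$ has degree $r$.

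Up to a unit of $T$, the reversed polynomial $q^{2N-2}\bar\Lambda(1/q)$ is monic and congruent to $q^{2N-2}$ modulo $\mathfrak m$. Its constant term is a unit times $t_N$. Suppose it were a product of two monic polynomials of positive degree over $M$. Since $T$ is integrally closed, both would lie in $T[q]$, and both would have constant term in $\mathfrak m$. This would give $t_N\in\mathfrak m^2$, which is false.

So $\bar\Lambda$ is irreducible and $r=2N-2$, as claimed.

## 5. Poles of stationary solutions

In this section $\hbar=1$ and a prime denotes $d/dz$. We evaluate polynomials in the $V_j$ on a Laurent series $v(z)$ by putting $V_j=v^{(j)}$.

### 5.1. The motion of a pole

Consider

$$v=-z^{-2}+a_0+a_2z^2+a_3z^3+\cdots, \tag{5.1}$$

with indeterminate coefficients $a_j$, $j\ne1$. This is the familiar form of a KdV pole [16]. We claim that

$$R_{k+1}[v]=-\xi_kz^{-2}+\beta_0+\beta_1z+a_2\xi_kz^2+O(z^3), \tag{5.2}$$

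where the coefficients depend on $k$ and are polynomials in the $a_j$, and $\xi_0=1$.

Suppose that $R=R_{k+1}[v]$ has the form $-\xi z^{-2}+\beta_0+\beta_1z+\beta_2z^2+\cdots$, as it does for $k=0$. Then

$$\tfrac14R'''+2vR'+v'R=(2\beta_0+4a_0\xi)z^{-3}+2(a_2\xi-\beta_2)z^{-1}+O(1).$$

By (2.4) the left side is a derivative, so it has no residue. Hence $\beta_2=a_2\xi$. Integrating shows that $R_{k+2}[v]$ again has the assumed form, and (5.2) follows by induction.

Equation (5.2) implies that

$$R_{k+1}[v]'-\xi_kv'=\sum_{j\ge0,\ j\ne1}\alpha_jz^j$$

for some polynomials $\alpha_j$. On expressions evaluated at $v$, the derivation $\nabla_k$ therefore acts as $\xi_k\,d/dz+\sum_j\alpha_j\,\partial/\partial a_j$. Only the first term raises the order of the pole, so

$$(\nabla^JV_0)[v]=-\xi^J\,\frac{d^{|J|}}{dz^{|J|}}z^{-2}+O(z^{-|J|-1}). \tag{5.3}$$

We collect the $\xi_k$ in the series $\xi(w)=\sum_k(2k+1)!!\,\xi_kw^k$. The coefficient of $z^{-2}$ in $\rho(w)$ is $-w\,\xi(w)$.

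### 5.2. Finite gap solutions with a pole

Fix $\gamma\ge2$ and polynomials

$$\Phi(w)=1+\sum_{j=1}^{2\gamma+1}\phi_jw^j,\qquad \pi(w)=\sum_{i=0}^{\gamma-1}\pi_iw^i.$$

*For every $\Phi$, and generic $\pi$ with $\pi_0=1$, there is a series (5.1) for which*

$$\Phi^{1/2}\rho\ \text{ is a polynomial in $w$ of degree at most }\gamma,\qquad \xi(w)=\pi(w)\,\Phi(w)^{-1/2}. \tag{5.4}$$

The construction uses Dubrovin's equations [17]. With $Z(\lambda)=\lambda^{2\gamma+1}\Phi(1/\lambda)$, they are

$$\tfrac14\mu_a'^2\prod_{c\ne a}(\mu_a-\mu_c)^2=Z(\mu_a),\qquad a=1,\dots,\gamma. \tag{5.5}$$

Put $\mu_\gamma=\zeta^{-2}$. Then (5.5) follows from the system

$$\zeta'=\frac{\Phi(\zeta^2)^{1/2}}{\prod_{c<\gamma}(1-\mu_c\zeta^2)},\qquad \mu_a'=\frac{2\zeta^2Z(\mu_a)^{1/2}}{(1-\mu_a\zeta^2)\prod_{c\ne a,\gamma}(\mu_a-\mu_c)}\quad(a<\gamma).$$

Choose initial values by $\zeta(0)=0$ and $\pi(w)=\prod_{a<\gamma}(1-\mu_a(0)w)$. For generic $\pi$ the $\mu_a(0)$ are distinct and are not roots of $Z$. The system then has a holomorphic solution, with

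$$\zeta=z+cz^3+O(z^5),\qquad \mu_a=\mu_a(0)+O(z^3)\quad(a<\gamma). \tag{5.6}$$

Let $Y=\prod_a(\lambda-\mu_a)$ and take $z\ne0$ small. By (5.5),

$$Z-\tfrac14Y'^2=YW,$$

where $W$ is monic of degree $\gamma+1$ in $\lambda$. Differentiating in $z$ gives $-\frac12Y'Y''=Y'W+YW'$. Since $Y'\ne0$ at each root of $Y$, the polynomial $W+\frac12Y''$ vanishes at those roots. It therefore equals $(\lambda-2v)Y$ for some $v(z)$, and

$$(\lambda-2v)Y^2-\tfrac14\big(2YY''-Y'^2\big)=Z. \tag{5.7}$$

The coefficient of $\lambda^{2\gamma}$ gives $v=-\sum_a\mu_a-\phi_1/2$. By (5.6), this has the form (5.1). Comparing (5.7) with (2.6) and using uniqueness, we find

$$\rho=\Phi^{-1/2}\prod_{a=1}^\gamma(1-\mu_aw).$$

This is the first assertion of (5.4). Its coefficient of $z^{-2}$ gives the second.

### 5.3. Absence of equations of low degree

The central step of the classification is the following statement.

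*Fix $\phi_1,\dots,\phi_{\gamma-1}$. Let $f$ be a homogeneous polynomial of degree $b\le\gamma$ in finitely many $\xi_k$. If $f$ vanishes at $\xi(w)=\pi\Phi^{-1/2}$ for all $\pi$ and all $\phi_\gamma,\dots,\phi_{2\gamma+1}$, then $f=0$.*

There is no bound on the indices $k$, so $f$ may involve many more variables than the family has parameters.

We first need a fact of linear algebra, a special case of the exactness of the Buchsbaum–Rim complex [18]. Suppose $h_0,\dots,h_{m+\gamma-2}$ are homogeneous of degree $d<m$ in the $\pi_i$ and satisfy

$$\sum_{l=0}^{\gamma-1}\pi_lh_{l+j}=0,\qquad 0\le j<m. \tag{5.8}$$

Then all the $h_n$ vanish.

This is clear for $d=0$. For $d>0$, write $h_{n,i}=\partial h_n/\partial\pi_i$ and differentiate (5.8):

$$\sum_l\pi_lh_{l+j,i}+h_{i+j}=0. \tag{5.9}$$

Subtract the cases $(i+1,j)$ and $(i,j+1)$. This shows that $h_{n,i+1}-h_{n+1,i}$ solves (5.8) with $m-1$ equations. It has degree $d-1$, so it vanishes by induction. Thus $h_{n,i}$ depends only on $n+i$. By Euler's identity the sum in (5.9) is then $d\,h_{i+j}$, and $(d+1)h_{i+j}=0$.

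We now prove the statement, assuming $b\ge1$. Regard $\mathcal F=f(\pi\Phi^{-1/2})$ as a polynomial in all the $\pi_i$ and all the $\phi_j$. For $0\le n\le3\gamma$, let $h_n$ be the derivative of $f$ at $\pi\Phi^{-1/2}$ in the direction $w^n\Phi^{-3/2}$. It is a polynomial in $\pi$ and $\phi$, homogeneous of degree $b-1$ in $\pi$. The chain rule gives

$$-2\frac{\partial\mathcal F}{\partial\phi_j}=\sum_i\pi_ih_{i+j},\qquad \frac{\partial\mathcal F}{\partial\pi_i}=h_i+\sum_{j\ge1}\phi_jh_{i+j}. \tag{5.10}$$

Let $I$ be the ideal generated by the deviations of $\phi_1,\dots,\phi_{\gamma-1}$ from their fixed values. By hypothesis $\mathcal F\in I$. Suppose that $\mathcal F\in I^s$ for some $s\ge1$. Its derivatives with respect to the $\pi_i$, and to the $\phi_j$ with $j\ge\gamma$, also lie in $I^s$.

Modulo $I^s$, the first equations of (5.10) for $\gamma\le j\le2\gamma+1$ form a system (5.8) with $m=\gamma+2$. Expanding in a basis of $\mathbb C[\phi]/I^s$, we conclude that $h_\gamma,\dots,h_{3\gamma}\in I^s$. The second equations then give $h_{\gamma-1},\dots,h_0\in I^s$, in descending order.

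Consequently $\partial\mathcal F/\partial\phi_j\in I^s$ for $j<\gamma$ as well, and so $\mathcal F\in I^{s+1}$. By induction $\mathcal F$ lies in every power of $I$. It therefore vanishes for all $\Phi$.

We may now choose $\Phi=\prod_{a=1}^\gamma(1-\kappa_aw)^2$, and choose $\pi$ so that

$$\xi(w)=\sum_{a=1}^b\frac{\alpha_a}{1-\kappa_aw}$$

with arbitrary $\alpha_a$. The coefficient of $\alpha_1\cdots\alpha_b$ in $f$ shows that the polarization of $f$ vanishes on any $b$ geometric series. Truncated at any finite order, geometric series span all power series. Hence $f=0$.

## 6. The linear relations

Let $\mathcal E\in\mathcal W$, with $\mathcal EF$ of bounded degree. We prove (2.3) in three steps.

**Reduction.** Call an operator reduced if it contains none of $\partial_0,\partial_1,\theta$. The coefficients of $\partial_0$ and $\partial_1$ in

$$\mathsf P\qquad\text{and}\qquad 3\mathsf D+2\mathsf G=\sum_k(2k+1)\tilde t_k\partial_k$$

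form a matrix of determinant $\Delta$. After inverting $\Delta$, each of $\partial_0,\partial_1,\theta$ is therefore congruent to a reduced first order operator, modulo left multiples of $\mathsf P,\mathsf D,\mathsf G$.

In a monomial $\partial^J\theta^r$, move one of these three factors to the right and make this replacement. Every resulting monomial has fewer such factors. The process terminates, and the powers of $\Delta$ and degrees in $t$ that it introduces are bounded in terms of $|J|+r$. Multiplying on the left by the coefficients of $\mathcal E$ and summing gives

$$\Delta^s\mathcal E=\mathcal E_0+\mathcal E_1\mathsf P+\mathcal E_2\mathsf D+\mathcal E_3\mathsf G,$$

with all $\mathcal E_i\in\mathcal W$ and $\mathcal E_0$ reduced. By (2.2), $\mathcal E_0F$ has bounded degree. We must show that $\mathcal E_0=0$.

Suppose not. Let $B$ bound the order of $\mathcal E_0$, and let $A$ bound the degree in $t$ of its coefficients and of $\mathcal E_0F$. Choose $N\ge B+2A+3$ so large that $\mathcal E_0$ remains nonzero when $t_k=0$ for $k>N$ in its coefficients. It then becomes a finite sum $\sum_Jc_J(t,\epsilon)\partial^J$. Applying $\partial_0^{A+2}$ to the relation gives

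$$\sum_J\sum_{l=0}^A\binom{A+2}{l}(\partial_0^lc_J)\,\partial_0^{A-l}\partial^Ju=0. \tag{6.1}$$

**The limit $\hbar\to0$.** Choose the integer $\sigma$ so that

$$\hbar^{\sigma-|J|}c_J=f_J(t)+O(\hbar)$$

for all $J$, with the $f_J$ not all zero. Multiplied by $\hbar^{\sigma+A}$, the left side of (6.1) is a polynomial in $t$, $\hbar$ and the $V_j$ of the form

$$\mathcal Q=\sum_Jf_J(t)\,\nabla_0^A\nabla^JV_0+O(\hbar).$$

The string equation and its derivatives read

$$\nabla_0^j\Sigma+\delta_{j1}\hbar=0,\qquad j\ge0, \tag{6.2}$$

where $\nabla_0$ does not act on $t_0$. They express every $V_j$ as a polynomial in $V_0,\dots,V_{2N-3}$ over $\mathbb C[t,t_N^{-1},\hbar]$. By section 4, $\mathcal Q$ becomes the zero polynomial after this substitution. It therefore lies in the ideal generated by the left sides of (6.2).

Now set $\hbar=0$ in this polynomial identity. For any complex numbers $t_0,\dots,t_N$ with $t_N\ne0$, we obtain

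$$\sum_Jf_J(t)\,(\nabla_0^A\nabla^JV_0)[v]=0\qquad\text{whenever}\qquad\sum_{k=0}^N\tilde t_kR_k[v]=0. \tag{6.3}$$

The original relation, which concerned one solution of the string equation, has become a relation for all solutions of the stationary equation.

**Evaluation at a pole.** Let $b$ be the largest $|J|$ with $f_J\ne0$, and put

$$f(t,\xi)=\sum_{|J|=b}f_J(t)\,\xi^J.$$

This polynomial is nonzero. It does not involve $\xi_0$ or $\xi_1$, because $\mathcal E_0$ is reduced.

Take $\gamma=N-1$ and write $\Phi^{1/2}=\sum_j s_jw^j$. Given $t_2,\dots,t_N$ with $t_N\ne0$, impose

$$\tilde t_k=t_N\,\frac{(2k-1)!!}{(2N-1)!!}\,s_{N-k},\qquad 0\le k\le N. \tag{6.4}$$

The equations with $k\ge2$ fix $\phi_1,\dots,\phi_{\gamma-1}$. The other $\phi_j$ remain free, and the equations with $k=0,1$ define $t_0$ and $t_1$.

Let $v$ be a solution from section 5.2. The coefficient of $w^N$ in $\Phi^{1/2}\rho$ vanishes, and by (6.4) this is the stationary equation in (6.3). The highest pole of (6.3), computed from (5.3), gives $f(t,\xi)=0$.

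The coefficients of $w^\gamma$ and $w^{\gamma+1}$ in $\Phi^{1/2}\xi(w)=\pi(w)$ also vanish. By (6.4),

$$\sum_k\tilde t_{k+1}\xi_k=0,\qquad \sum_k(2k+1)\tilde t_k\xi_k=0. \tag{6.5}$$

Solve (6.5) for $t_1$ and $t_0$. The solutions are homogeneous of degree zero in $\xi$, with denominators $\xi_0$ and $\xi_0^2$. Substitute them in $f$ and multiply by $\xi_0^{2A}$. The result is a homogeneous polynomial in $\xi$ of degree $b+2A\le\gamma$, with coefficients depending only on $t_2,\dots,t_N$.

This polynomial vanishes at $\pi\Phi^{-1/2}$ for all $\phi_\gamma,\dots,\phi_{2\gamma+1}$ and generic $\pi$ with $\pi_0=1$. By homogeneity and continuity it vanishes for all $\pi$. Section 5.3 shows that it is identically zero. Thus $f$ vanishes on every solution of (6.5) with $t_N\xi_0\ne0$.

For generic $t_0,\dots,t_N$ and $\xi_2,\xi_3,\dots$, equations (6.5) can instead be solved for $\xi_0$ and $\xi_1$, with

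$$\Delta\,\xi_0=\sum_{k\ge2}\big((2k+1)t_2t_k-3\tilde t_1t_{k+1}\big)\xi_k\ne0.$$

Since $f$ does not involve $\xi_0$ or $\xi_1$, it follows that $f=0$. This contradiction proves (2.3).

As an application, suppose a linear recursion removed $\tau_k$ for some $k\ge2$. It would be given by an operator $\partial_k-\mathcal E'\in\mathcal W$ in which every term of $\mathcal E'$ carries a factor of $t$ (a contact term) or of $\epsilon$ (a pinched handle). At $t=\epsilon=0$ its reduced part would be $3^s\partial_k$, which is not zero. No such recursion exists.

## 7. Conclusions

Together with ghost number conservation, the two equations derived in [1] generate all linear relations (1.4) of pure topological gravity. The factorization terms of the Virasoro constraints therefore cannot be traded for contact terms involving any bounded number of operators. Once the label $\nu$ is admitted, however, two-body contact terms and a single handle term solve the theory.

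Some uniformity in the genus is necessary for the classification. For instance,

$$\sum_{j=0}^{2k}(-1)^j\Big\langle\tau_j\tau_{2k-j}\prod_i\tau_{d_i}\Big\rangle_g=0$$

holds for $k>g$ but not for $k=g$ [7]. We have not classified the relations valid in a single genus, nor those of gravity coupled to matter.

Our derivation of (1.2) rests on the Witten–Kontsevich theorem. It would be interesting to find a meaning for $\nu$ in semirigid geometry, and so obtain (1.2) directly from the operator formalism.
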